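\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\tx}{\tilde{x}}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\Prob}{Prob}

\title{A Short Proof of Phase Transition Bounds for\\ Greedy Sparse Approximation Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recovery guarantees in compressed sensing are easiest to compare when they are expressed through the sparsity, the signal length and the number of measurements. Blanchard, Cartis, Tanner and Thompson gave such guarantees, with explicit convergence and stability factors, for CoSaMP, Subspace Pursuit and Iterative Hard Thresholding applied to Gaussian matrices. We give a short, self-contained proof of their theorem with the same factors. In each iteration we delete the columns that play no role and measure errors from the least squares solution on those that remain. The noise then drops out of the gradient and least squares steps, and two chains of inequalities handle CoSaMP and Subspace Pursuit together. The proof also removes the inflation of the sparsity by a factor $1+\epsilon$ in the original statement.
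\end{abstract}

\section{Introduction}\label{sec:intro}

Compressed sensing \cite{CT,Do} concerns the recovery of a vector with few nonzero entries from a small number of linear measurements. Write $\chi^N(k)$ for the vectors in $\RR^N$ having at most $k$ nonzero entries. We observe $y=Ax+e$, where $x\in\chi^N(k)$, the matrix $A$ is $n\times N$ with $n<N$, and $e$ is unknown noise. Three standard greedy methods for estimating $x$ are CoSaMP \cite{NT}, Subspace Pursuit (SP) \cite{DM} and Iterative Hard Thresholding (IHT) \cite{BD}. Each succeeds for every $x$ if $A$ has a sufficiently strong restricted isometry property (RIP).

Blanchard, Cartis, Tanner and Thompson \cite{BCTT} determined what such conditions require of $(k,n,N)$ when $A$ is Gaussian. They reworked the three original analyses with asymmetric RIP constants and then inserted the Gaussian bounds of \cite{BCT}. Their main result is the following. The factors $\kappa^{alg}$, $\mu^{alg}$, $\xi^{alg}$ and the IHT stepsize are given in Section~\ref{sec:phase}.

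\begin{thm}[{\cite[Theorems 1 and 10--12]{BCTT}}]\label{thm:main}
Let $alg$ be CoSaMP, SP or IHT, and fix $\delta\in(0,1)$. The equation $\mu^{alg}(\delta,\rho)=1$ has exactly one solution $\rho_S^{alg}(\delta)$. Take $\epsilon\in[0,1)$ and $0<\rho<(1-\epsilon)\rho_S^{alg}(\delta)$, and put $\rho'=(1+\epsilon)\rho$. Let $A$ have independent $\mathcal N(0,n^{-1})$ entries, and let $n\to\infty$ with $n/N\to\delta$ and $k/n\to\rho$. Then, with exponentially high probability, the iterates $x^l$ computed from $y=Ax+e$ satisfy
\begin{equation}\label{eq:main}
\|x-x^l\|\le\kappa^{alg}(\delta,\rho')\,[\mu^{alg}(\delta,\rho')]^l\,\|x\|
+\frac{\xi^{alg}(\delta,\rho')}{1-\mu^{alg}(\delta,\rho')}\,\|e\|
\end{equation}
simultaneously for all $x\in\chi^N(k)$, $e\in\RR^n$ and $l\ge0$.
\end{thm}

\begin{cor}[{\cite[Corollary 2]{BCTT}}]\label{cor:exact}
Let $\rho<\rho_S^{alg}(\delta)$ and $e=0$. With exponentially high probability, every nonzero $x\in\chi^N(k)$ is recovered exactly within
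\[
\ell_{max}(x)=\left\lceil\frac{\log\nu_{min}(x)-\log\kappa^{alg}(\delta,\rho)}{\log\mu^{alg}(\delta,\rho)}\right\rceil+1
\]
iterations, where $\nu_{min}(x)=\min_{x_i\ne0}|x_i|/\|x\|$. As in \cite{BCTT}, IHT ends with one least squares fit on its final support.
\end{cor}

The statement in \cite{BCTT} requires $\epsilon>0$. Our proof allows $\epsilon=0$ at no extra cost.

The deterministic theory has developed considerably since \cite{BCTT}. For IHT, Foucart \cite{F12} found an argument of a few lines, which we reuse. The analyses of the other two algorithms have remained longer. CoSaMP is treated in \cite{F12}, \cite[Chapter 6]{FR} and \cite{ZL}. Jain, Tewari and Dhillon \cite{JTD} analyze a family containing both algorithms, with a result stated for noiseless signals whose nonzero entries are $\pm1$. The closest work is that of Song, Xia and Liu \cite{SXL}, who give parallel proofs for CoSaMP and SP around a shared least squares lemma.

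Our contribution is one short argument for both CoSaMP and SP. It rests on a change of reference point. Let $K$ consist of the support of $x$ and the columns selected in the current iteration, and let $z$ be the least squares solution on $K$. On these coordinates the gradient step is an exact contraction towards $z$, whatever the noise. This single fact controls both the selection of columns and the least squares steps. The noise enters only through the number $\|z-x\|$.

Section~\ref{sec:alg} describes the algorithms and states a one-step bound for general matrices. Section~\ref{sec:phase} records the Gaussian bounds and the factors in Theorem~\ref{thm:main}. Section~\ref{sec:disc} compares the argument with earlier ones. All proofs are in the Appendix.

Throughout, $\|\cdot\|$ is the Euclidean or spectral norm and $T$ is the support of $x$. For an index set $I$, the vector $v_I$ agrees with $v$ on $I$ and vanishes elsewhere, and $A_I$ consists of the columns indexed by $I$. The least squares solution $A_I^\dagger y=(A_I^*A_I)^{-1}A_I^*y$ is extended by zero outside $I$. The set $\Top_j(v)$ indexes $j$ entries of $v$ of largest magnitude, with ties broken arbitrarily. Exponentially high probability means probability at least $1-Ce^{-cn}$, with $C,c>0$ independent of $n$.

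\section{Greedy Algorithms under the Asymmetric Restricted Isometry Property}\label{sec:alg}

All three algorithms start from $x^0=0$ and $T^0=\emptyset$.

\subsection{CoSaMP and Subspace Pursuit}

Iteration $l$ forms $g=A^*(y-Ax^{l-1})$. It takes $\Omega=\Top_{2k}(g)$ for CoSaMP and $\Omega=\Top_k(g)$ for SP, and then sets
\[
S=T^{l-1}\cup\Omega,\qquad \tx=A_S^\dagger y,\qquad T^l=\Top_k(\tx)\subseteq S,\qquad
x^l=\begin{cases}\tx_{T^l}&\text{for CoSaMP},\\ A_{T^l}^\dagger y&\text{for SP}.\end{cases}
\]
In \cite{BCTT} the first iteration of SP counts as initialization, so iterate $l$ there is our iterate $l+1$. The right side of \eqref{eq:main} is nonincreasing in $l$, so that numbering is covered as well.

\subsection{Iterative Hard Thresholding}

For a stepsize $\omega>0$, define the gradient step
\[
G(v)=v+\omega A^*(y-Av).
\]
Iteration $l$ of IHT computes $p=G(x^{l-1})$ and sets $T^l=\Top_k(p)$ and $x^l=p_{T^l}$.

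\subsection{The Asymmetric Restricted Isometry Property}

\begin{dfn}[\cite{BCT}]
The asymmetric RIP (aRIP) constants $L(s,n,N)$ and $U(s,n,N)$ of $A$ are the least nonnegative numbers for which
\[
(1-L(s,n,N))\|v\|^2\le\|Av\|^2\le(1+U(s,n,N))\|v\|^2\qquad\text{for all }v\in\chi^N(s).
\]
\end{dfn}

From now on, $m=4$ for CoSaMP and $m=3$ for SP and IHT.

\begin{thm}\label{thm:step}
Suppose that $L(mk,n,N)\le L<1$ and $U(mk,n,N)\le U$, and put
\[
\omega=\frac{2}{2+U-L},\qquad \gamma=\frac{L+U}{2+U-L}<1.
\]
Let $y=Ax+e$ with $x\in\chi^N(k)$. Then CoSaMP and SP satisfy
\begin{equation}\label{eq:step}
\|x^l-x\|\le\frac{\sqrt2\,\gamma}{1-\gamma}\,\|x^{l-1}-x\|+\frac{7/2}{(1-\gamma)\sqrt{1-L}}\,\|e\|,
\end{equation}
and IHT with stepsize $\omega$ satisfies
\begin{equation}\label{eq:stepiht}
\|x^l-x\|\le2\gamma\,\|x^{l-1}-x\|+2\omega\sqrt{1+U(2k,n,N)}\,\|e\|.
\end{equation}
\end{thm}

Under these hypotheses an iterate with zero residual is unchanged by further iterations. We may therefore ignore the rule in \cite{BCTT} that stops the algorithms at such an iterate.

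\section{Phase Transitions for Gaussian Matrices}\label{sec:phase}

Let $H(r)=-r\log r-(1-r)\log(1-r)$ and
\begin{align*}
\psi_{min}(\lambda,r)&=H(r)+\tfrac12\left[(1-r)\log\lambda+1-r+r\log r-\lambda\right],\\
\psi_{max}(\lambda,r)&=\tfrac12\left[(1+r)\log\lambda+1+r-r\log r-\lambda\right].
\end{align*}
As a function of $\lambda$, the first increases strictly from $-\infty$ to a positive value on $(0,1-r]$. The second decreases strictly from a positive value to $-\infty$ on $[1+r,\infty)$. Let $\lambda_{min}(\delta,r)$ and $\lambda_{max}(\delta,r)$ be the respective roots, in these intervals, of
\begin{equation}\label{eq:roots}
\psi_{min}(\lambda,r)+H(\delta r)/\delta=0,\qquad \psi_{max}(\lambda,r)+H(\delta r)/\delta=0,
\end{equation}
and define
\[
L(\delta,r)=1-\lambda_{min}(\delta,r),\qquad U(\delta,r)=\min_{\nu\in[r,1]}\lambda_{max}(\delta,\nu)-1.
\]
Our probabilistic input is the same published result that is quoted in \cite{BCTT}. For completeness, Appendix~\ref{app:gauss} gives a short proof of it.

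\begin{thm}[Blanchard, Cartis and Tanner \cite{BCT}]\label{thm:gauss}
Let $A$ have independent $\mathcal N(0,n^{-1})$ entries, with $n/N\to\delta\in(0,1)$ and $s/n\to r\in(0,1)$. For each $t>0$, with exponentially high probability,
\[
L(s,n,N)\le L(\delta,r)+t\qquad\text{and}\qquad U(s,n,N)\le U(\delta,r)+t.
\]
\end{thm}

We can now list the factors in Theorem~\ref{thm:main}, which are exactly those of \cite{BCTT}. For $0<\rho<1/m$, abbreviate $L_j=L(\delta,j\rho)$ and $U_j=U(\delta,j\rho)$. For CoSaMP, $\kappa^{csp}=1$ and
\begin{align*}
\mu^{csp}&=\frac12\left(2+\frac{L_4+U_4}{1-L_3}\right)\frac{L_2+U_2+L_4+U_4}{1-L_2},\\
\xi^{csp}&=2\left(2+\frac{L_4+U_4}{1-L_3}\right)\frac{\sqrt{1+U_2}}{1-L_2}+\frac{2}{\sqrt{1-L_3}}.
\end{align*}
For SP, with an auxiliary quantity $Q$,
\begin{gather*}
\kappa^{sp}=1+\frac{U_2}{1-L_1},\qquad Q=\kappa^{sp}\left(1+\frac{2U_3}{1-L_2}\right),\qquad \mu^{sp}=\frac{2U_3}{1-L_1}\,Q,\\
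\xi^{sp}=\frac{\sqrt{1+U_1}}{1-L_1}\left(1-\mu^{sp}+2Q\right)+\frac{2\kappa^{sp}}{\sqrt{1-L_2}}.
\end{gather*}
For IHT, the stepsize is $\omega=2/(2+U_3-L_3)$, and
\[
\kappa^{iht}=1,\qquad \mu^{iht}=2\sqrt2\,\frac{L_3+U_3}{2+U_3-L_3},\qquad \xi^{iht}=\frac{4\sqrt{1+U_2}}{2+U_3-L_3}.
\]

\begin{remark}
The SP factors reflect the estimate $\|A_I^*A_J\|\le U(|I|+|J|,n,N)$ for disjoint $I$ and $J$, stated in \cite[Lemma 15(v)]{BCTT}. This estimate fails for general matrices: scaling $A$ down makes $U$ vanish without making the columns orthogonal. We do not use it. For Gaussian matrices the factors are valid as stated, because $L(\delta,r)\le U(\delta,r)$ in the relevant range. Lemma~\ref{lem:LU} proves this inequality.
\end{remark}

\section{Discussion and Conclusions}\label{sec:disc}

\paragraph{Summary.}
The proof for CoSaMP and SP applies the aRIP to one submatrix per iteration. It has no restricted orthogonality estimates, and its least squares inequality has no noise term. The resulting factors are strictly smaller than those in Theorem~\ref{thm:main}, so continuity is enough to pass to the Gaussian limit.

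\paragraph{Comparison with Earlier Proofs.}
The proof in \cite{BCTT} uses eleven lemmas. Five of them are taken or adapted from \cite{NT,DM} without proof, and another transfers the bounds to the limit by Taylor expansion. The treatment of CoSaMP and SP in \cite{SXL} uses seven lemmas, including a separate identification lemma for each algorithm, followed by two computations that carry the noise through each step. Here that work is done by \eqref{eq:contract}--\eqref{eq:prune}.

Several ingredients are borrowed. The IHT estimate with rate $2\gamma$ is Foucart's \cite{F12}. Inequality \eqref{eq:ls} is the noiseless form of his least squares argument \cite{F11}, and the splitting that produces $\sqrt2$ in \eqref{eq:select} is also his. Pruning by the triangle inequality goes back to \cite{NT}, and \cite{SXL} exploits the small error of $\tx$ on its own support. The relation between the merged support and a thresholded gradient step is close to the description of partial hard thresholding in \cite{JTD}. Least squares on the true support is a familiar benchmark; see \cite{GE}. What we add is the use of the least squares solution on $S\cup T$ as a reference point that changes at every iteration, and the common proof that results.

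\paragraph{Scope and Conclusions.}
With symmetric RIP constants, \eqref{eq:step} is a contraction when the constant of order $mk$ is below $\sqrt2-1$. Longer arguments reach $0.4859$ for SP \cite{SXL} and $0.5102$ for CoSaMP \cite{ZL}, and we do not improve those thresholds. That additional precision is not needed for Theorem~\ref{thm:main}.

\appendix

\section{Proofs of Main Results}

We first reduce Theorem~\ref{thm:main} to a comparison of constants. For each algorithm we then prove the bound for general matrices and make the comparison. The superscript $alg$ is omitted.

\subsection{A Technical Lemma and a Reduction}\label{app:tech}

Fix $\delta$ and write $L(r)=L(\delta,r)$ and $U(r)=U(\delta,r)$. By definition both are at least $r$, and $U$ is nondecreasing. Both are continuous, since the roots in \eqref{eq:roots} are simple. Both tend to $0$ with $r$, since the left sides in \eqref{eq:roots} tend to $\frac12(\log\lambda+1-\lambda)$, which is negative for $\lambda\ne1$.

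\begin{lemma}\label{lem:LU}
The function $L$ is strictly increasing on $(0,\frac12]$. If $U(r)<\frac12$, then $L(r)\le U(r)$.
\end{lemma}

\begin{proof}
The derivative of $\psi_{min}(\lambda,r)+H(\delta r)/\delta$ with respect to $r$ is
\[
\frac12\log\frac{(1-r)^2}{r\lambda}+\log\frac{1-\delta r}{\delta r}.
\]
It is positive for $r\le\frac12$ and $\lambda\le1-r$, so $\lambda_{min}$ decreases strictly. This proves the first claim.

For $r\le t<1$, let $D(t)=\psi_{max}(1+t,r)-\psi_{min}(1-t,r)$. Then
\[
2D(r)=(1+r)\log(1+r)+(1-r)\log(1-r)\ge0,\qquad D'(t)=\frac{t(t-r)}{1-t^2}\ge0.
\]
Hence $D(L(r))\ge0$, and \eqref{eq:roots} gives $\lambda_{max}(\delta,r)-1\ge L(r)$ for every $r\in(0,1)$. Now suppose $U(r)<\frac12$, and let $\nu$ attain the minimum defining $U(r)$. Then $r\le\nu\le U(r)<\frac12$, so $U(r)=\lambda_{max}(\delta,\nu)-1\ge L(\nu)\ge L(r)$.
\end{proof}

\paragraph{Reduction of Theorem~\ref{thm:main}.}
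The factors $\kappa$ and $\mu$ are nondecreasing in every $L_j$ and $U_j$, and $\mu$ is strictly increasing in at least one $L_j$. Moreover $\mu\ge2m\rho$, because $L_m,U_m\ge m\rho$. Thus $\mu$ rises continuously and strictly from $0$ to at least $1$ on $0<\rho\le1/(2m)$, and exceeds $1$ afterwards. So $\rho_S$ exists and is unique.

While $\mu<1$, the quotient $\xi/(1-\mu)$ is also nondecreasing in every $L_j$ and $U_j$. For CoSaMP this is evident, and for SP it is seen by dividing term by term. For IHT the quotient equals
\[
\frac{4\sqrt{1+U_2}}{2-(2\sqrt2-1)U_3-(2\sqrt2+1)L_3}.
\]
Since $\rho\le\rho'<\rho_S$, it is enough to prove \eqref{eq:main} for $\epsilon=0$, where $\mu=\mu(\delta,\rho)<1$.

Write the relevant bound of Theorem~\ref{thm:step} as $\|x^l-x\|\le\mu_0\|x^{l-1}-x\|+\xi_0\|e\|$. We show below that
\begin{equation}\label{eq:compare}
\mu_0<\mu\qquad\text{and}\qquad\frac{\xi_0}{1-\mu_0}<\frac{\xi}{1-\mu}
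\end{equation}
when $\mu_0$ and $\xi_0$ are evaluated at $L=L_m$ and $U=U_m$, with $U_2$ in place of $U(2k,n,N)$. These strict inequalities persist if the same small $t>0$ is added to $L_m$, $U_m$ and $U_2$, and this leaves $\omega$ unchanged. By Theorem~\ref{thm:gauss}, the enlarged numbers bound the aRIP constants with exponentially high probability. On this event, which depends only on $A$, iterating from $x^0=0$ and summing a geometric series gives \eqref{eq:main}.

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
For $l=\ell_{max}(x)$, Theorem~\ref{thm:main} with $\epsilon=0$ gives $\|x^l-x\|<\min_{i\in T}|x_i|$. Hence $T\subseteq T^l$, and $A_{T^l}^\dagger y=x$. This settles SP and IHT. For CoSaMP, $T\subseteq T^l\subseteq S$ gives $\tx=x$, and so $x^l=x$.
\end{proof}

\subsection{Proofs for CoSaMP and Subspace Pursuit}\label{app:two}

\begin{proof}[Proof of \eqref{eq:step}]
Let $p=G(x^{l-1})=x^{l-1}+\omega g$. At least $k$ indices $j\in\Omega$ satisfy $|p_j|\ge\omega|g_j|$. For CoSaMP, take those outside $T^{l-1}$. For SP, take all of $\Omega$, since $g$ vanishes on $T^{l-1}$. For such $j$ and any $i\notin S$ we have $|p_j|\ge\omega|g_j|\ge\omega|g_i|=|p_i|$. Hence $S$ contains a choice of $\Top_k(p)$.

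Now discard all columns and coordinates outside $K=S\cup T$, and take complements within $K$. In particular $T^c\subseteq S$. Since $|K|\le mk$, the spectrum of $A_K^*A_K$ lies in $[1-L,1+U]$, so $\|\mathrm{Id}-\omega A_K^*A_K\|\le\gamma$. Put
\[
z=A_K^\dagger y,\qquad \eta=\|z-x\|=\|A_K^\dagger e\|\le\frac{\|e\|}{\sqrt{1-L}}.
\]
The normal equations say that $G(z)=z$, and therefore
\begin{equation}\label{eq:contract}
\|G(v)-z\|\le\gamma\|v-z\|\qquad\text{for all }v\in\RR^K.
\end{equation}
If $v=A_I^\dagger y$ with $I\subseteq K$, the normal equations say that $G(v)=v$ on $I$, while $v=0$ on $I^c$. By \eqref{eq:contract} and then Pythagoras,
\begin{equation}\label{eq:ls}
\|(v-z)_I\|\le\gamma\|v-z\|,\qquad \sqrt{1-\gamma^2}\,\|v-z\|\le\|z_{I^c}\|.
\end{equation}
If instead $v\in\RR^K$ is arbitrary and $I$ contains a choice of $\Top_k(v)$, then $|T|\le k$ gives
\begin{equation}\label{eq:thr}
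\|v_{I^c}\|\le\|v_{T^c}\|=\|(v-x)_{T^c}\|\le\|(v-z)_S\|+\eta.
\end{equation}

Apply \eqref{eq:ls} to $\tx$, then \eqref{eq:thr} to $p$ with $I=S$, and finally \eqref{eq:contract}:
\begin{equation}\label{eq:select}
\sqrt{1-\gamma^2}\,\|\tx-z\|\le\|z_{S^c}\|\le\|(p-z)_{S^c}\|+\|(p-z)_S\|+\eta\le\sqrt2\,\gamma\|x^{l-1}-z\|+\eta.
\end{equation}
Next,
\begin{equation}\label{eq:prune}
\sqrt{1-\gamma^2}\,\|x^l-z\|\le\|\tx_{T^l}-z\|\le\|\tx-z\|+\|\tx_{(T^l)^c}\|\le(1+\gamma)\|\tx-z\|+\eta.
\end{equation}
The first inequality here is trivial for CoSaMP, and for SP it follows from \eqref{eq:ls} with $I=T^l$. The last uses \eqref{eq:thr} and then \eqref{eq:ls}, both for $\tx$.

Multiply \eqref{eq:prune} by $\sqrt{1-\gamma^2}/(1+\gamma)\le1$ and insert \eqref{eq:select}. This gives
\[
(1-\gamma)\|x^l-z\|\le\sqrt2\,\gamma\|x^{l-1}-z\|+2\eta.
\]
Replacing $z$ by $x$ on both sides costs at most $(1-\gamma+\sqrt2\,\gamma)\eta\le\frac32\eta$, which proves \eqref{eq:step}.
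\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for CoSaMP and SP]
We verify \eqref{eq:compare}. If $U_m<L_m$, then either formula for $\mu$ gives $2U_m\le\mu<1$, contradicting Lemma~\ref{lem:LU}. So $L_m\le U_m$, and $\theta=(L_m+U_m)/2>0$ satisfies $L_m\le\theta\le U_m$ and $\gamma\le\theta$. For both algorithms,
\[
\mu\ge2\theta(1+\theta)\qquad\text{and}\qquad\xi\ge5.
\]
Only the bound on $\xi^{sp}$ is not immediate from the formulae. With $a=2U_3/(1-L_1)\le\mu<1$ we have $\mu=aQ$ and $Q\ge1+a$. Thus $2Q-\mu\ge(2-a)(1+a)\ge2$, and $\xi^{sp}\ge3+2$.

From $2\theta(1+\theta)<1$ we get $\theta<\frac38$. Consequently
\[
\mu_0\le\frac{\sqrt2\,\theta}{1-\theta}<2\theta(1+\theta)\le\mu
\]
and
\[
\frac{\xi_0}{1-\mu_0}\le\frac{7/2}{\sqrt{5/8}\,\bigl(1-(1+\sqrt2)\theta\bigr)}<\frac{9}{2-5\theta}<\frac{5}{1-2\theta(1+\theta)}\le\frac{\xi}{1-\mu}.
\]
The third inequality in the last line is $18\theta^2-7\theta+1>0$, which holds for all real $\theta$.
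\end{proof}

\subsection{Proofs for Iterative Hard Thresholding}\label{app:iht}

\begin{proof}[Proof of \eqref{eq:stepiht}]
Let $J=T\cup T^l$ and $K=J\cup T^{l-1}$, so that $|J|\le2k$ and $|K|\le3k$. On $K$,
\[
p-x=(\mathrm{Id}-\omega A_K^*A_K)(x^{l-1}-x)+\omega A_K^*e.
\]
Since $x^l$ is a nearest $k$-sparse vector to $p_J$, it is at least as close to $p_J$ as $x$ is. Hence
\[
\|x^l-x\|\le2\|(p-x)_J\|\le2\gamma\|x^{l-1}-x\|+2\omega\|A_J\|\,\|e\|,
\]
and $\|A_J\|^2\le1+U(2k,n,N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for IHT]
Here $\mu_0=\mu/\sqrt2$ and $\xi_0=\xi$, so \eqref{eq:compare} holds.
\end{proof}

\subsection{Proof of the Gaussian aRIP Bounds}\label{app:gauss}

A reader who quotes Theorem~\ref{thm:gauss}, as \cite{BCTT} does, can omit this subsection. The proof in \cite{BCT} uses Edelman's bounds on eigenvalue densities \cite{Ed}. We test against a random direction instead, a device used by Dixon \cite{Di} and by Sankar, Spielman and Teng \cite{SST}.

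\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Fix $I$ with $|I|=s$, and let $W=A_I^*A_I$ have extreme eigenvalues $\Lambda_{min}$ and $\Lambda_{max}$. Let $v$ be an independent uniform unit vector in $\RR^s$. Then $n\,v^*Wv\sim\chi^2_n$ and $n/(v^*W^{-1}v)\sim\chi^2_{n-s+1}$. Indeed, by rotation invariance we may take $v$ to be the first coordinate vector. The two quantities are then the squared length of the first column of $\sqrt n\,A_I$ and its squared distance from the span of the others.

Given $W$, the squared inner product of $v$ with a unit eigenvector has the $\mathrm{Beta}(\frac12,\frac{s-1}2)$ law. It therefore exceeds a fixed $b\in(0,1)$ with probability $(1-b)^{s/2}e^{o(n)}$. When it does, $v^*Wv\ge b\Lambda$ and $v^*W^{-1}v\ge b/\Lambda$, where $\Lambda$ is the eigenvalue. Hence
\begin{align*}
\Prob(\Lambda_{max}\ge\lambda)&\le(1-b)^{-s/2}e^{o(n)}\Prob(\chi^2_n\ge nb\lambda),\\
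\Prob(\Lambda_{min}\le\lambda)&\le(1-b)^{-s/2}e^{o(n)}\Prob(\chi^2_{n-s+1}\le n\lambda/b).
\end{align*}
Chernoff's bound for the tail of $\chi^2_d$ beyond $ad$ is $(ae^{1-a})^{d/2}$. Take $b=1-r/\lambda$ in the first line, for $\lambda>1+r$, and $b=1-r$ in the second, for $0<\lambda<(1-r)^2$. Up to $o(1)$, the logarithms of the two probabilities, divided by $n$, are at most
\begin{align*}
\tfrac12\left[r\log\tfrac{\lambda}{r}+\log(\lambda-r)+1+r-\lambda\right]&\le\psi_{max}(\lambda,r),\\
\tfrac12\left[-r\log r+(1-r)\log\tfrac{\lambda}{(1-r)^2}+1-r-\tfrac{\lambda}{1-r}\right]&\le\psi_{min}(\lambda,r).
\end{align*}
The second range contains $\lambda_{min}(\delta,r)$, because $\psi_{min}((1-r)^2,r)=\frac r2(1-r-\log r)>0$.

We may assume $t<\lambda_{min}(\delta,r)$. Use $\lambda=\lambda_{max}(\delta,r)+t$ and $\lambda=\lambda_{min}(\delta,r)-t$ respectively, and sum over the $\binom Ns\le e^{nH(\delta r)/\delta+o(n)}$ sets $I$. By \eqref{eq:roots} and strict monotonicity in $\lambda$, both sums are exponentially small. Finally, $U(s,n,N)$ is nondecreasing in $s$, and the upper tail argument also works for $r=1$. Applying it with $\max\{s,\lceil\nu n\rceil\}$ columns, where $\nu$ attains the minimum defining $U(\delta,r)$, completes the proof.
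\end{proof}

\begin{thebibliography}{99}

\bibitem{BCT} J.~D. Blanchard, C.~Cartis and J.~Tanner. Compressed sensing: how sharp is the restricted isometry property? \emph{SIAM Review}, 53(1):105--125, 2011.

\bibitem{BCTT} J.~D. Blanchard, C.~Cartis, J.~Tanner and A.~Thompson. Phase transitions for greedy sparse approximation algorithms. \emph{Appl. Comput. Harmon. Anal.}, 30(2):188--203, 2011. Numbering refers to arXiv:1004.1821.

\bibitem{BD} T.~Blumensath and M.~E. Davies. Iterative hard thresholding for compressed sensing. \emph{Appl. Comput. Harmon. Anal.}, 27(3):265--274, 2009.

\bibitem{CT} E.~J. Cand\`es and T.~Tao. Decoding by linear programming. \emph{IEEE Trans. Inform. Theory}, 51(12):4203--4215, 2005.

\bibitem{DM} W.~Dai and O.~Milenkovic. Subspace pursuit for compressive sensing signal reconstruction. \emph{IEEE Trans. Inform. Theory}, 55(5):2230--2249, 2009.

\bibitem{Di} J.~D. Dixon. Estimating extremal eigenvalues and condition numbers of matrices. \emph{SIAM J. Numer. Anal.}, 20(4):812--814, 1983.

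\bibitem{Do} D.~L. Donoho. Compressed sensing. \emph{IEEE Trans. Inform. Theory}, 52(4):1289--1306, 2006.

\bibitem{Ed} A.~Edelman. Eigenvalues and condition numbers of random matrices. \emph{SIAM J. Matrix Anal. Appl.}, 9(4):543--560, 1988.

\bibitem{F11} S.~Foucart. Hard thresholding pursuit: an algorithm for compressive sensing. \emph{SIAM J. Numer. Anal.}, 49(6):2543--2563, 2011.

\bibitem{F12} S.~Foucart. Sparse recovery algorithms: sufficient conditions in terms of restricted isometry constants. In \emph{Approximation Theory XIII: San Antonio 2010}. Springer, 2012.

\bibitem{FR} S.~Foucart and H.~Rauhut. \emph{A Mathematical Introduction to Compressive Sensing}. Birkh\"auser, 2013.

\bibitem{GE} R.~Giryes and M.~Elad. RIP-based near-oracle performance guarantees for Subspace-Pursuit, CoSaMP, and Iterative Hard-Thresholding. arXiv:1005.4539, 2010.

\bibitem{JTD} P.~Jain, A.~Tewari and I.~S. Dhillon. Orthogonal matching pursuit with replacement. arXiv:1106.2774, 2011.

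\bibitem{NT} D.~Needell and J.~A. Tropp. CoSaMP: iterative signal recovery from incomplete and inaccurate samples. \emph{Appl. Comput. Harmon. Anal.}, 26(3):301--321, 2009.

\bibitem{SST} A.~Sankar, D.~A. Spielman and S.-H. Teng. Smoothed analysis of the condition numbers and growth factors of matrices. \emph{SIAM J. Matrix Anal. Appl.}, 28(2):446--476, 2006.

\bibitem{SXL} C.-B. Song, S.-T. Xia and X.-J. Liu. Improved analyses for SP and CoSaMP algorithms in terms of restricted isometry constants. arXiv:1309.6073, 2013.

\bibitem{ZL} Y.-B. Zhao and Z.-Q. Luo. Improved RIP-based bounds for guaranteed performance of two compressed sensing algorithms. arXiv:2007.01451, 2020.

\end{thebibliography}

\end{document}
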